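# Metaplectic operators and Gaussian kernels on mixed-norm Lebesgue spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacchi determined when a metaplectic operator maps $L^p$ to $L^q$. We solve the boundedness problem for every operator with a tempered complex Gaussian kernel, however degenerate, between any two mixed-norm Lebesgue spaces with exponents in $[1,\infty]$. The answer is an explicit finite system of linear inequalities in the reciprocal exponents. For metaplectic operators we allow all exponents in $(0,\infty]$ and compute the exact norm.

## 1. Introduction

### 1.1. Known results

Let $\hat S$ be a metaplectic operator with projection $S=\begin{pmatrix}A&B\\ C&D\end{pmatrix}$. Giacchi [8] proved a trichotomy. If $B=0$, then $\hat S$ is bounded on every $L^p$. If $B$ is invertible, then $\hat S:L^p\to L^q$ is bounded exactly when $1\le p\le2$ and $q=p'$, and the norm follows from Beckner's theorem [2]. Otherwise $\hat S$ is unbounded for all $p,q\ne2$.

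The closest other results I know are these.

* Giacchi, Oliveira and Tierney [9] extended the trichotomy to power-weighted Lebesgue spaces. Führ and Shafkulovska [6] characterized the metaplectic operators that preserve a modulation space $M^{p,q}$.
* For mixed norms, Benedek and Panzone [3] proved the Hausdorff–Young inequality when $2\ge p_1\ge\dots\ge p_d\ge1$. Grey and Sinnamon [11] settled the case of a permutation of the variables.
* For kernels that are Gaussian functions, Lieb [13] showed that, in a large range of exponents, the $L^p\to L^q$ norm is a supremum over Gaussian inputs. Whether that supremum is finite is a separate question.
* The metaplectic semigroup [12] contains the propagators of all accretive quadratic operators. Alphonse and Bernier [1] characterized the propagators that map $L^p$ to $L^q$ for *all* $p\le q$. Giacchi, Rodino and Tramontana [10] gave bounds on modulation spaces.

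### 1.2. Notation

The mixed norm $\|f\|_{\mathbf p}$ on $\mathbb R^d$ is computed by taking the $L^{p_1}$ norm in $x_1$, then the $L^{p_2}$ norm in $x_2$, and so on. A prime on an exponent denotes conjugation. Put
$$\rho(x,\xi)f(t)=e^{-\pi\mathrm i x\cdot\xi}e^{2\pi\mathrm i\xi\cdot t}f(t-x),\qquad \omega\big((x,\xi),(y,\eta)\big)=\xi\cdot y-x\cdot\eta .$$
The operators $\rho(z)$ preserve every mixed norm, and $\rho(z)$ commutes with $\rho(y)$ if $\omega(z,y)=0$. The unitary operator $\hat S$ is determined up to a phase by $\hat S\rho(z)=\rho(Sz)\hat S$; see [5].

We write $G(x)=e^{-\pi|x|^2}$ and $\gamma=G/\|G\|_2$ in every dimension. The Fourier transform $\mathcal F$ has kernel $e^{-2\pi\mathrm ix\cdot\xi}$. A *Gaussian* is a Schwartz function that is the exponential of a complex quadratic polynomial.

Let $e_j\in\mathbb R^{2d}$ be the unit vector of the coordinate $x_j$, and $e_{-j}$ that of $\xi_j$. Give $I_d=\{-d,\dots,-1,1,\dots,d\}$ its usual order, and define
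$$\deg\Big(\sum_{i\in I_d}z_ie_i\Big)=\max\{i:z_i\neq0\},\qquad \deg 0=-\infty .$$
We encode source exponents $\mathbf p$ and target exponents $\mathbf q$ by
$$\lambda_{\pm j}=\pm\Big(\frac1{p_j}-\frac12\Big),\qquad \mu_{\pm j}=\pm\Big(\frac1{q_j}-\frac12\Big),\qquad \lambda_{-\infty}=-\frac12,\qquad \mu_{-\infty}=\frac12 .$$

An *operator* is a continuous linear map $T:\mathcal S(\mathbb R^d)\to\mathcal S'(\mathbb R^n)$. Its kernel $K$ is defined by $\langle Tf,g\rangle=\langle K,g\otimes\bar f\rangle$. For exponents in $[1,\infty]$, let $\|T\|$ be the best constant in
$$|\langle Tf,g\rangle|\le \|T\|\,\|f\|_{\mathbf p}\|g\|_{\mathbf q'},\qquad f,g\in\mathcal S,$$
and call $T$ *bounded* if $\|T\|<\infty$. When $Tf$ is always a locally integrable function, as for the metaplectic semigroup, duality [3] shows that this is the usual estimate $\|Tf\|_{\mathbf q}\le\|T\|\|f\|_{\mathbf p}$. Let $\|T\|_{\rm G}$ be the best constant when $f$ and $g$ are restricted to Gaussians.

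A *Gaussian operator* is one with kernel
$$K=c\,e^{\pi\mathrm i QY\cdot Y}\,d\sigma_E(Y).\tag{1}$$
Here $c\ne0$, $\sigma_E$ is Lebesgue measure on a subspace $E\subset\mathbb R^{n+d}$, and $Q$ is complex symmetric with $\operatorname{Im}Q\ge0$. These operators include the metaplectic group and semigroup [12].

We treat the larger class $\mathcal G$ of operators with kernel
$$K=\hat U(\delta_0\otimes h),\tag{2}$$
where $\hat U$ is metaplectic, $\delta_0$ is the Dirac mass on $\mathbb R^m$, and $0\ne h\in\mathcal S(\mathbb R^{n+d-m})$. Every kernel (1) has this form: a chirp multiplication and a linear change of variables turn it into a multiple of $\delta_0\otimes1\otimes G$, and a partial Fourier transform turns $1$ into $\delta_0$.

The *symmetry space* of $T\in\mathcal G$ is
$$\Lambda(T)=\{(z,z')\in\mathbb R^{2d}\times\mathbb R^{2n}:T\rho(z)=\rho(z')T\}.$$
It is a linear space, computed in Section 4. For $T=\hat S$ it is the graph of $S$. An operator $T_0$ *intertwines* a subspace $\Lambda$ if $T_0\rho(z)=\rho(z')T_0$ for all $(z,z')\in\Lambda$. For $v=(z,z')\ne0$ set
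$$i(v)=\deg z,\qquad k(v)=\deg z',\qquad a(v)=\lambda_{i(v)},\qquad b(v)=\mu_{k(v)} .$$

### 1.3. New results

**Theorem A.** *Let $T\in\mathcal G$, $\mathbf p\in[1,\infty]^d$ and $\mathbf q\in[1,\infty]^n$. The following are equivalent.*

1. *$T$ is bounded from $L^{\mathbf p}$ to $L^{\mathbf q}$.*
2. *$\|T\|_{\rm G}<\infty$.*
3. *Some nonzero bounded operator from $L^{\mathbf p}$ to $L^{\mathbf q}$ intertwines $\Lambda(T)$.*
4. *For all nonzero $u,v\in\Lambda(T)$, not necessarily distinct,*

$$\begin{aligned}
&\text{(C1)}\quad b(v)\le a(v),\\
&\text{(C2)}\quad b(u)+b(v)\le0\quad\text{if}\quad i(u)+i(v)<0<k(u)+k(v),\\
&\text{(C3)}\quad a(u)+a(v)\ge0\quad\text{if}\quad k(u)+k(v)<0<i(u)+i(v).
\end{aligned}$$

These conditions involve only the finitely many pairs $(i(v),k(v))$.

For a real symplectic matrix $S$, put
$$w(i)=\min\{\deg Sz:\deg z=i\}.$$
Let $t_i$ be the leading coefficient of $Sz$ for a minimizer $z$ with leading coefficient $1$. Section 3 shows that $t_i$ is well defined and that $w$ is an odd permutation of $I_d$, by which we mean $w(-i)=-w(i)$. An *inversion* of $w$ is a pair $i<j$ in $I_d$ with $w(i)>w(j)$.

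**Theorem B.** *Let $\hat S$ be metaplectic and $\mathbf p,\mathbf q\in(0,\infty]^d$. The following are equivalent.*

1. *$\|\hat Sf\|_{\mathbf q}\lesssim\|f\|_{\mathbf p}$ for all $f\in\mathcal S$.*
2. *$\mu_{\deg Sz}\le\lambda_{\deg z}$ for all $z\ne0$.*
3. *$\mu_{w(i)}=\lambda_i$ for all $i\in I_d$, and $\lambda_i\le\lambda_j$ for every inversion $i<j$ of $w$.*

*In that case the best constant is attained by a Gaussian and equals*
$$\prod_{j=1}^d|t_j|^{1/p_j-1/2}\prod_{j>0,\ w(j)<0}\mathbf A_{p_j},\qquad\text{where}\quad \mathbf A_p=\Big(\frac{p^{1/p}}{(p')^{1/p'}}\Big)^{1/2}.$$

Giacchi's theorem is the case of constant exponents in Theorem B. To my knowledge, Theorem A is new even for constant exponents, where it takes the following form.

**Corollary C.** *Let $T\in\mathcal G$ be bounded on $L^2$; for example, let $T$ belong to the metaplectic semigroup. Let $1\le p,q\le\infty$. Then $T:L^p\to L^q$ is bounded if and only if, for every nonzero $((x,\xi),(x',\xi'))\in\Lambda(T)$, the corresponding condition below holds.*

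| Type of vector | Condition |
|---|---|
| $x\ne0,\ x'\ne0$ | $p\le q$ |
| $x=0,\ x'=0$ | $q\le p$ |
| $x=0,\ x'\ne0$ | $q\ge\max(2,p')$ |
| $x\ne0,\ x'=0$ | $p\le\min(2,q')$ |

Section 7 also derives a complete criterion on modulation spaces, extending the unweighted theorem of [6]. We do not treat weights, and we compute exact norms only for the metaplectic group.

## 2. Tools

The definitions give
$$\omega(z,y)=0\ \text{ if }\deg z+\deg y<0,\qquad \omega(z,y)\neq0\ \text{ if }\deg z+\deg y=0.\tag{3}$$
Put $e_i^*=-\operatorname{sgn}(i)e_{-i}$, so that $\omega(z,e_i^*)$ is the $i$-th coordinate of $z$.

### The triangular group

Let $\mathcal B$ be the group of symplectic matrices that preserve $\deg$. These are the symplectic matrices with $B=0$ and $A$ upper triangular. For $\beta\in\mathcal B$ we have, up to a phase,
$$\hat\beta f(x)=|\det A|^{-1/2}e^{\pi\mathrm iCA^{-1}x\cdot x}f(A^{-1}x).$$
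Changing variables successively in $x_1,x_2,\dots$ gives
$$\|\hat\beta f\|_{\mathbf p}=\prod_{j=1}^d|A_{jj}|^{\lambda_j}\,\|f\|_{\mathbf p},\qquad \mathbf p\in(0,\infty]^d.\tag{4}$$

By Cholesky factorization, every Gaussian $g$ has the form $c\rho(z)\hat\beta G$. By (4), the ratio $\|g\|_{\mathbf q}\|g\|_{\mathbf q'}/\|g\|_2^2$ is therefore the same for all Gaussians. Taking $g=Tf$, we obtain
$$\|Tf\|_{\mathbf q}\le c_{\mathbf q}\|T\|_{\rm G}\|f\|_{\mathbf p}\quad\text{whenever $f$ and $Tf$ are Gaussians.}\tag{5}$$

**Lemma 1 (normal form).** *Let $z_1,\dots,z_m\in\mathbb R^{2d}\setminus\{0\}$ have degrees $i_1,\dots,i_m$ with distinct absolute values. Put $c_{st}=\omega(z_s,z_t)$. Then there is $\beta\in\mathcal B$ with*
$$z_s=\beta\Big(e_{i_s}-\frac12\sum_tc_{st}e_{i_t}^*\Big)\quad\text{for all }s.$$
*In particular, every $z\ne0$ equals $\beta e_{\deg z}$ for some $\beta\in\mathcal B$.*

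*Proof.* Assume $i_1<\dots<i_m$. The matrix $(\omega(z_s,e_{i_t}^*))_{s,t}$ is lower triangular and invertible. Hence there are vectors $y_t\in\operatorname{span}\{e_{i_r}^*:r\ge t\}$ of degree $-i_t$ with $\omega(z_s,y_t)=\delta_{st}$. Since the $|i_r|$ are distinct, $\omega(y_s,y_t)=0$.

Set $u_s=z_s+\frac12\sum_tc_{st}y_t$. If $c_{st}\ne0$, then $-i_t<i_s$ by (3), so $\deg u_s=i_s$. Moreover,
$$\omega(u_s,y_t)=\delta_{st},\qquad\omega(u_s,u_t)=c_{st}+\tfrac12c_{ts}-\tfrac12c_{st}=0.$$
Define $\beta e_{i_s}=u_s$ and $\beta e_{i_s}^*=y_s$. It remains to extend $\beta$.

Suppose $\beta$ is defined, symplectic and degree preserving on the span of the $e_l$ with $l\in L=-L$. For $j\notin L$, the vector
$$e_j-\sum_{l\in L}\omega(e_j,\beta e_l^*)\,\beta e_l$$
is $\omega$-orthogonal to the range of $\beta$. By (3), only indices $l<j$ contribute to the sum, so this vector has degree $j$. The two vectors obtained from $j$ and $-j$ pair nontrivially, again by (3). After rescaling one of them, take them as $\beta e_j$ and $\beta e_{-j}$. Repeat until $L=I_d$. ∎

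### Smoothing in one direction

For $y\ne0$, put $P_y=\int_{\mathbb R}G(t)\rho(ty)\,dt$. This operator preserves $\mathcal S$, and it commutes with $\rho(z)$ if $\omega(y,z)=0$.

**Lemma 2.** *Let $l=\deg y$.*

*(a) $P_y$ is bounded, self-adjoint and injective on $L^2$.*

*(b) Let $\mathbf p,\tilde{\mathbf p}\in[1,\infty]^d$ agree outside the entry $|l|$, and suppose their encodings satisfy $\tilde\lambda_l\le\lambda_l$. Then $P_y:L^{\mathbf p}\to L^{\tilde{\mathbf p}}$ is bounded.*

*(c) For every Gaussian $g$ and every $\mathbf p\in(0,\infty]^d$, we have $\|P_{Ny}g\|_{\mathbf p}\asymp N^{\lambda_l-1/2}$ as $N\to\infty$.*

*Proof.* Since $P_{\beta y}=\hat\beta P_y\hat\beta^{-1}$, Lemma 1 and (4) reduce everything to $y=e_{\pm j}$. Now $P_{e_j}$ is convolution with $G$ in $x_j$, and $P_{e_{-j}}$ is multiplication by $G(x_j)$. This gives (a).

For (b), if $l=j$ then $\tilde p_j\ge p_j$. Use Minkowski's inequality in the inner variables and Young's inequality in $x_j$. If $l=-j$ then $\tilde p_j\le p_j$, and Hölder's inequality applies.

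For (c), rescale $x_j$ to get
$$\|P_{Ne_{-j}}g\|_{\mathbf p}=N^{-1/p_j}\big\|G(x_j)\,g(\dots,x_j/N,\dots)\big\|_{\mathbf p},$$
$$\|P_{Ne_j}g\|_{\mathbf p}=N^{1/p_j-1}\Big\|\int G(x_j-s/N)\,g(\dots,s,\dots)\,ds\Big\|_{\mathbf p}.$$
The functions on the right are $O(e^{-\varepsilon|x|^2})$ uniformly for $N\ge1$, and they converge locally uniformly to Gaussians. Their norms are therefore bounded above and below for large $N$. ∎

### Inserting variables

Let $\mathbf i=(i_1,\dots,i_m)$ be elements of $I_d$ with distinct absolute values. Define $J_{\mathbf i}:\mathcal S(\mathbb R^m)\to\mathcal S(\mathbb R^d)$ by
$$J_{\mathbf i}h(x)=\big(\mathcal F^{-1}_{\{s:\,i_s<0\}}h\big)(x_{|i_1|},\dots,x_{|i_m|})\prod_{j\notin\{|i_1|,\dots,|i_m|\}}\gamma(x_j).$$
The subscript on $\mathcal F^{-1}$ lists the transformed variables. Then
$$J_{\mathbf i}^*J_{\mathbf i}=I,\qquad J_{\mathbf i}\,\rho(\zeta)=\rho(\iota_{\mathbf i}\zeta)J_{\mathbf i},\tag{6}$$
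where $\iota_{\mathbf i}$ is the linear map with $\iota_{\mathbf i}e_s=e_{i_s}$ and $\iota_{\mathbf i}e_s^*=e_{i_s}^*$ for $1\le s\le m$.

## 3. Proof of Theorem B

For an odd permutation $w$ of $I_d$, let $\hat w$ denote any metaplectic operator whose projection sends each $e_i$ to $\pm e_{w(i)}$. One choice is $J_{(w(1),\dots,w(d))}$. The others differ from it by a phase and by sign changes of variables, which do not affect norms. In particular $|\hat wG|=G$.

**Proposition 3.** *Let $\mathbf p,\mathbf q\in(0,\infty]^d$. Suppose $\mu_{w(i)}=\lambda_i$ for all $i$, and $\lambda_i\le\lambda_j$ for every inversion $i<j$ of $w$. Then*
$$\frac{\|\hat wf\|_{\mathbf q}}{\|G\|_{\mathbf q}}\le\frac{\|f\|_{\mathbf p}}{\|G\|_{\mathbf p}},\qquad f\in\mathcal S.$$

The proof factors $w$ into simple reflections, in the manner of the Gindikin–Karpelevich rank-one reduction [7].

*Proof.* We use induction on the number of inversions. The identity is trivial. If $w$ is not the identity, then $0<w(1)<\dots<w(d)$ fails, so one of two cases occurs.

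* **$w(1)<0$.** Let $\sigma$ exchange $1$ and $-1$. The inversion $-1<1$ gives $\lambda_1\ge0$. Also $\lambda_1=-\mu_{|w(1)|}\le\frac12$. Thus $1\le p_1\le2$, and Beckner's inequality [2], $\|\mathcal Fh\|_{p_1'}\le\mathbf A_{p_1}\|h\|_{p_1}$, applies in the innermost variable. Note that $\mathbf A_p=\|G\|_{p'}/\|G\|_p$ on $\mathbb R$.
* **$w(j)>w(j+1)$ for some $j\ge1$.** Let $\sigma$ exchange $j$ with $j+1$, and $-j$ with $-j-1$. The hypothesis gives $p_j\ge p_{j+1}$. By Minkowski's integral inequality with exponent $p_j/p_{j+1}$, taking the norm in $x_{j+1}$ before the norm in $x_j$ does not increase the result. (If $p_j=p_{j+1}$, it does not change it.)

In both cases
$$\frac{\|\hat\sigma f\|_{\tilde{\mathbf p}}}{\|G\|_{\tilde{\mathbf p}}}\le\frac{\|f\|_{\mathbf p}}{\|G\|_{\mathbf p}},\qquad\text{where }\tilde\lambda_i=\lambda_{\sigma(i)}.$$

The pairs whose order $\sigma$ reverses are inversions of $w$ but not of $w\sigma$. Any other pair $i<j$ is an inversion of $w\sigma$ exactly when $\sigma(i)<\sigma(j)$ is an inversion of $w$. So $w\sigma$ has fewer inversions and satisfies the hypotheses for $(\tilde{\mathbf p},\mathbf q)$. Since we may take $\hat w=\widehat{w\sigma}\,\hat\sigma$, the induction is complete. ∎

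The Bruhat decomposition of the split group $\mathrm{Sp}(d,\mathbb R)$ [4, §21] states that every $S$ factors as
$$S=\beta'\,\Pi\,\beta .$$
Here $\beta,\beta'\in\mathcal B$ have unit diagonal, and $\Pi$ is symplectic with $\Pi e_i=t_ie_{w(i)}$ for some odd permutation $w$. The outer factors preserve degrees and leading coefficients, so $w$ and $t_i$ are the quantities defined in Section 1.3.

**1 ⇒ 2.** We have $\hat SP_{Nz}G=P_{NSz}\hat SG$, and $\hat SG$ is a Gaussian. Apply Lemma 2(c) on both sides of the assumed inequality and let $N\to\infty$.

**2 ⇒ 3.** Condition 2 also holds for $\Pi$. Testing it on $e_i$ and $e_{-i}$ gives $\mu_{w(i)}=\lambda_i$. For an inversion $i<j$, testing it on $e_i+e_j$ gives $\lambda_i=\mu_{w(i)}\le\lambda_j$.

**3 ⇒ 1, and the norm.** Since $|t_it_{-i}|=1$, the diagonal map $\tau e_i=|t_i|e_i$ lies in $\mathcal B$, and $\hat S=\hat\beta'\hat w\hat\tau\hat\beta$. By (4) and Proposition 3,
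$$\|\hat Sf\|_{\mathbf q}\le\frac{\|G\|_{\mathbf q}}{\|G\|_{\mathbf p}}\prod_{j=1}^d|t_j|^{\lambda_j}\,\|f\|_{\mathbf p},$$
with equality for $f=(\hat\tau\hat\beta)^{-1}G$. Finally, $q_{|w(j)|}$ equals $p_j$ if $w(j)>0$ and $p_j'$ if $w(j)<0$. Hence the quotient of the two Gaussian norms is the stated product of Beckner constants. ∎

## 4. Boundedness depends only on the symmetry space

From now on all exponents lie in $[1,\infty]$.

Write $\bar z=(x,-\xi)$ for $z=(x,\xi)$. If $T$ has kernel $K$, then $\rho(z')T\rho(z)^{-1}$ has kernel $\rho(z',\bar z)K$. So $\Lambda(T)$ corresponds to the shifts that fix $K$.

The shifts fixing $\delta_0\otimes h$ are exactly the modulations in the first $m$ variables. Indeed, the support rules out translations in those variables, and no nonzero shift fixes a nonzero Schwartz function.

For the kernel (2), $\Lambda(T)$ is therefore an $m$-dimensional subspace, and there is a linear isomorphism $\theta:\Lambda(T)\to\mathbb R^m$ such that
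$$\hat U^{-1}\rho(z',\bar z)\hat U\ \text{ is multiplication by }e^{2\pi\mathrm i\theta(z,z')\cdot s}.\tag{7}$$
Here $s$ denotes the first $m$ variables. Since $\omega$ vanishes on pairs of modulations, $\Lambda(T)$ is *isotropic*:
$$\omega(z,y)=\omega(z',y')\quad\text{for all }(z,z'),(y,y')\in\Lambda(T).$$

For the kernel (1), direct substitution shows that $((x,\xi),(x',\xi'))\in\Lambda(T)$ if and only if
$$Y=(x',x)\in E\cap\ker\operatorname{Im}Q\quad\text{and}\quad(\xi',-\xi)-QY\in E^\perp.\tag{8}$$

**Lemma 4 (transference).** *Let $T\in\mathcal G$, and let $T_0\ne0$ be any operator that intertwines $\Lambda(T)$. Then there is $c<\infty$ with $\|T\|\le c\|T_0\|$ and $\|T\|_{\rm G}\le c\|T_0\|_{\rm G}$.*

*Proof.* Let $K_0$ be the kernel of $T_0$. By (7), $\hat U^{-1}K_0$ is fixed by all modulations in $s$. It is therefore annihilated by $s_1,\dots,s_m$, so it equals $\delta_0\otimes h_0$ for some nonzero $h_0\in\mathcal S'$. If $m=n+d$, then $T$ is a multiple of $T_0$ and we are done.

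Otherwise choose $\psi\in\mathcal S$ with $\langle h_0,\psi\rangle=1$. The function $\alpha(\zeta)=\langle h,\rho(\zeta)\psi\rangle$ is Schwartz, and
$$\langle h,\varphi\rangle=\int\alpha(\zeta)\,\langle\rho(\zeta)h_0,\varphi\rangle\,d\zeta,\qquad\varphi\in\mathcal S.$$
To see this, note that for Schwartz $h_0$ the integral equals $\langle h,\varphi\rangle\langle h_0,\psi\rangle$ by Moyal's identity [5]. That identity extends to $h_0\in\mathcal S'$ because $\int\overline{\alpha(\zeta)}\rho(-\zeta)\varphi\,d\zeta$ converges in $\mathcal S$.

Consequently $K=\int\alpha(\zeta)\,\rho(U(0,\zeta))K_0\,d\zeta$ weakly. Each shifted copy of $K_0$ is the kernel of some $\rho(y')T_0\rho(y)^{-1}$, which has the same two norms as $T_0$. Take $c=\|\alpha\|_1$. ∎

This proves 1 ⇔ 3 in Theorem A, and 1 ⇒ 2 is trivial. It remains to prove 2 ⇒ 4 ⇒ 1.

## 5. Necessity

Let $T\ne0$ be any operator that intertwines an isotropic subspace $\Lambda$ and has $\|T\|_{\rm G}<\infty$. We prove (C1)–(C3) for $\Lambda$.

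Passing to $T^*:L^{\mathbf q'}\to L^{\mathbf p'}$ exchanges $i$ with $k$ and replaces $(a,b)$ by $(-b,-a)$. This preserves (C1) and exchanges (C2) with (C3). So it suffices to prove (C1) and (C2).

### A model inequality

Let $v_s=(z_s,z_s')\in\Lambda$, for $1\le s\le r$, have finite degrees $(i_s,k_s)$. Suppose that the $|i_s|$ are distinct, the $|k_s|$ are distinct, and $\omega(z_s,z_t)=0$ for all $s,t$. We claim that
$$\|J_{\mathbf k}(G*h)\|_{\mathbf q}\lesssim\|J_{\mathbf i}h\|_{\mathbf p}\quad\text{for all Gaussians $h$ on }\mathbb R^r.\tag{9}$$

By isotropy and Lemma 1, $z_s=\beta e_{i_s}$ and $z_s'=\beta'e_{k_s}$ for some triangular $\beta,\beta'$. Then $T_0=(\hat\beta')^{-1}T\hat\beta$ intertwines $\Lambda_0=\operatorname{span}\{(e_{i_s},e_{k_s})\}$, and $\|T_0\|_{\rm G}<\infty$.

Consider $T_1f=J_{\mathbf k}(G*J_{\mathbf i}^*f)$. Up to partial Fourier transforms and a permutation of variables, its kernel is $G(t'-t)$, with $t,t'\in\mathbb R^r$, times Gaussians in the other variables. So $T_1\in\mathcal G$ with $m=r$, and $\Lambda(T_1)=\Lambda_0$ by (6). Lemma 4 gives $\|T_1\|_{\rm G}<\infty$. Now (5) with $f=J_{\mathbf i}h$ proves (9).

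### Proof of (C1)

Let $h(t)=G(t/N)$ on $\mathbb R$. For either sign of $i$ and $k$, as $N\to\infty$,
$$\|J_ih\|_{\mathbf p}\asymp N^{1/2+\lambda_i},\qquad\|J_k(G*h)\|_{\mathbf q}\asymp N^{1/2+\mu_k}.$$
If both components of $v=(z,z')$ are nonzero, (9) with $r=1$ gives $b(v)\le a(v)$.

If $z'=0$, put $i=\deg z$ and repeat the proof of (9) with $T_1f=(\int J_i^*f)\,G$. The symmetry space of this operator is $\mathbb R(e_i,0)$. We obtain $N=\int h\lesssim N^{1/2+\lambda_i}$, so $a(v)\ge\frac12=b(v)$. The case $z=0$ follows by taking adjoints.

### Proof of (C2)

Assume $i(u)+i(v)<0<k(u)+k(v)$. In particular $k(u)$ and $k(v)$ are finite. For $c\in\{1,2\}$ write $R=(c^2+N^2)^{1/2}\asymp N$.

**Case 0: an input degree is $-\infty$.** If $i(u)=-\infty$, then (C1) gives $b(u)\le-\frac12$. Since $b(v)\le\frac12$ always, we are done.

**Case 1: $k(u)=k(v)=k$.** Then $k>0$, and one of the two vectors has input degree $i<0$. Apply (9) to that vector with $h=h_1$, where
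$$h_c=\mathcal F\big(e^{-\pi(c-\mathrm iN)x^2}\big).$$
We have $G*h_1=h_2$ and $|h_c(t)|=R^{-1/2}e^{-\pi ct^2/R^2}$. So $\|J_ih_1\|_{\mathbf p}\asymp1$ and $\|J_kh_2\|_{\mathbf q}\asymp N^{\mu_k}$. Hence $\mu_k\le0$.

**Case 2: $k(u)\ne k(v)$, say $k(u)<k(v)$.** If $i(u)=i(v)$, subtract a multiple of $u$ from $v$ to lower $i(v)$. This preserves $k(v)$, $b(v)$ and the hypothesis. By Case 0 we may thus assume that the input degrees are finite and different.

Put $\mathbf i=(i(u),i(v))$ and $\mathbf k=(k(u),k(v))$. Each pair has distinct absolute values, because its entries are distinct and have nonzero sum. The input components of $u$ and $v$ are $\omega$-orthogonal by (3). So (9) applies. Take
$$h_c=\mathcal F\big(e^{-\pi c(x^2+y^2)+2\pi\mathrm iNxy}\big),$$
so that again $G*h_1=h_2$. We claim that for any pair $\mathbf l=(l_1,l_2)$ with distinct absolute values,
$$\|J_{\mathbf l}h_c\|_{\mathbf p}\asymp\begin{cases}1,&l_1+l_2<0,\\ N^{\lambda_{l_1}+\lambda_{l_2}},&l_1+l_2>0.\end{cases}\tag{10}$$

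Write $x=x_{|l_1|}$ and $y=x_{|l_2|}$, and omit the factors $\gamma$.

* If $l_1,l_2<0$, then $|J_{\mathbf l}h_c|=e^{-\pi c(x^2+y^2)}$.
* If $l_1,l_2>0$, then $|J_{\mathbf l}h_c|=R^{-1}e^{-\pi c(x^2+y^2)/R^2}$.

Both agree with (10). By symmetry the remaining case is $l_1<0<l_2$, where
$$c^{1/2}|J_{\mathbf l}h_c|=e^{-\pi cx^2}e^{-\pi(y-Nx)^2/c}=e^{-\pi cy^2/R^2}e^{-\pi R^2(x-Ny/R^2)^2/c}.$$
If $l_1+l_2<0$, then $y$ is integrated before $x$, and the first expression gives a constant norm. If $l_1+l_2>0$, then $x$ is integrated first, and the second expression gives a constant times $R^{1/p_{l_2}-1/p_{|l_1|}}$. This proves (10).

Inserting (10) on both sides of (9) gives $N^{b(u)+b(v)}\lesssim1$, which proves (C2). ∎

## 6. Sufficiency

Call $\Lambda$ a *graph* if every nonzero $(z,z')\in\Lambda$ has $z\ne0$ and $z'\ne0$.

**Proposition 5.** *If an isotropic graph $\Lambda$ satisfies (C1)–(C3), then some nonzero bounded operator $L^{\mathbf p}\to L^{\mathbf q}$ intertwines it.*

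*Proof.* In Steps 1–3 we assume in addition that
$$i(u)+i(v)\ne0\quad\text{and}\quad k(u)+k(v)\ne0\qquad\text{for all nonzero }u,v\in\Lambda.\tag{11}$$
Step 4 removes this assumption.

**Step 1: a good basis.** Choose a basis $v_s=(z_s,z_s')$, $1\le s\le m$, of $\Lambda$ with strictly increasing degrees $i_s=i(v_s)$. For $s=2,3,\dots$ in turn, as long as $k(v_s)=k(v_t)$ for some $t<s$, subtract a multiple of $v_t$ from $v_s$ to lower $k(v_s)$. This leaves the $i_s$ unchanged and makes the degrees $k_s=k(v_s)$ distinct.

By (11), the $|i_s|$ are distinct, and so are the $|k_s|$. Put $c_{st}=\omega(z_s,z_t)=\omega(z_s',z_t')$. Triangular transformations change neither degrees nor boundedness. So by Lemma 1 we may assume
$$z_s=e_{i_s}-\frac12\sum_tc_{st}e_{i_t}^*,\qquad z_s'=e_{k_s}-\frac12\sum_tc_{st}e_{k_t}^*.$$
The coefficients on the two sides agree. By (6), $J_{\mathbf k}J_{\mathbf i}^*$ therefore intertwines $\Lambda$.

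**Step 2: intermediate exponents.** Write $a_s=a(v_s)$ and $b_s=b(v_s)$. On the set $I=\{\pm i_1,\dots,\pm i_m\}$ define $w(\pm i_s)=\pm k_s$, and define a partial order by
$$i\preceq j\iff i\le j\ \text{ and }\ w(i)\ge w(j).$$
Negation reverses this order. We construct an odd function $\nu:I\to[-\frac12,\frac12]$, nondecreasing for $\preceq$, such that
$$b_s\le\nu(i_s)\le a_s.\tag{12}$$

Define lower and upper bounds by
$$\underline\nu(i_s)=b_s,\qquad\overline\nu(i_s)=a_s,\qquad\underline\nu(-i_s)=-a_s,\qquad\overline\nu(-i_s)=-b_s.$$
We claim that $\underline\nu(i)\le\overline\nu(j)$ whenever $i\preceq j$. There are four cases.

* If $i_s\preceq i_t$, then $v_s+v_t$ has degrees $(i_t,k_s)$. So (C1) gives $b_s\le a_t$.
* If $-i_s\preceq-i_t$, then $i_t\preceq i_s$. The first case gives $-a_s\le-b_t$.
* If $i_s\preceq-i_t$, then $i_s+i_t<0<k_s+k_t$ by (11). So (C2) gives $b_s\le-b_t$.
* If $-i_s\preceq i_t$, then $k_s+k_t<0<i_s+i_t$ by (11). So (C3) gives $-a_s\le a_t$.

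Hence $\nu_0(j)=\max_{i\preceq j}\underline\nu(i)$ is nondecreasing and lies between $\underline\nu(j)$ and $\overline\nu(j)$. The same holds for $-\nu_0(-j)$. Take $\nu(j)=\frac12(\nu_0(j)-\nu_0(-j))$.

Define $\tilde{\mathbf p}$ by changing the entries $p_{|i_s|}$ so that $\tilde\lambda_{i_s}=\nu(i_s)$. Define $\tilde{\mathbf q}$ by changing the entries $q_{|k_s|}$ so that $\tilde\mu_{k_s}=\nu(i_s)$. Then
$$J_{\mathbf k}J_{\mathbf i}^*:L^{\tilde{\mathbf p}}\to L^{\tilde{\mathbf q}}\quad\text{is bounded}.\tag{13}$$
Indeed, this operator is a composition of three maps.

* The first integrates the unused input variables against $\gamma$. It is the adjoint of tensoring with $\gamma$, hence bounded.
* The second is $\hat w$ on $\mathbb R^m$, once the used variables are renumbered in increasing order. Proposition 3 applies because $\nu$ is odd and nondecreasing for $\preceq$.
* The third tensors with $\gamma$ in the unused output variables.

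**Step 3: smoothing.** Put
$$y_s=e_{i_s}+\frac12\sum_tc_{st}e_{i_t}^*,\qquad y_s'=e_{k_s}+\frac12\sum_tc_{st}e_{k_t}^*.$$
If $c_{st}\ne0$, then $i_s+i_t>0$ and $k_s+k_t>0$ by (3) and (11). So $\deg y_s=i_s$ and $\deg y_s'=k_s$. Also
$$\omega(y_s,z_t)=\omega(y_s',z_t')=-\tfrac12c_{ts}-\tfrac12c_{st}=0.$$
Therefore
$$T_0=P_{y_1'}\cdots P_{y_m'}\;J_{\mathbf k}J_{\mathbf i}^*\;P_{y_1}\cdots P_{y_m}$$
still intertwines $\Lambda$. By (12), (13) and Lemma 2(b), it is bounded along the chain
$$L^{\mathbf p}\to L^{\tilde{\mathbf p}}\to L^{\tilde{\mathbf q}}\to L^{\mathbf q}.$$
It is nonzero because $J_{\mathbf k}J_{\mathbf i}^*\ne0$ and, by Lemma 2(a), each $P_y$ is injective with dense range on $L^2$.

**Step 4: removing (11) by doubling the variables.** On $\mathbb R^{2d}$ use the variables in the order $x_1,y_1,\dots,x_d,y_d$, with exponents $(p_1,p_1,\dots,p_d,p_d)$. For $\varphi=\varphi_1\otimes\dots\otimes\varphi_d\in\mathcal S$, put
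$$D_\varphi f(x,y)=f(x)\varphi(y-x).$$
By Fubini's theorem in each pair $(x_j,y_j)$, the mixed norm of $D_\varphi f$ is $\|\varphi\|_{\mathbf p}\|f\|_{\mathbf p}$.

Moreover, $D_\varphi\rho(z)=\rho(\Delta z)D_\varphi$, where $\Delta(x,\xi)$ has position $(x,x)$ and frequency $(\xi,0)$. The map $\Delta$ preserves $\omega$, and $\deg\Delta z=\kappa(\deg z)$, where
$$\kappa(j)=2j,\qquad\kappa(-j)=-2j+1\qquad(j>0).$$
The sum $\kappa(i)+\kappa(l)$ is negative if $i+l<0$ and positive if $i+l\ge0$.

Double the output variables in the same way, and let $\Lambda^\Delta=\{(\Delta z,\Delta z'):(z,z')\in\Lambda\}$. This is an isotropic graph satisfying (11), and the values of $a$ and $b$ are unchanged. Thus (C1) persists. The only new instances of (C2) come from pairs with $k(u)+k(v)=0$, and for these $b(u)+b(v)=0$. Likewise, the new instances of (C3) have $a(u)+a(v)=0$.

Steps 1–3 give a nonzero bounded operator $T^\Delta$ that intertwines $\Lambda^\Delta$. Define $T_0$ by
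$$\langle T_0f,g\rangle=\langle T^\Delta D_\varphi f,D_\psi g\rangle .$$
It is bounded and intertwines $\Lambda$. The functions $D_\varphi f$ span a dense subspace of $\mathcal S(\mathbb R^{2d})$, and similarly on the output side. So $T_0\ne0$ for some choice of $\varphi$ and $\psi$. ∎

**End of the proof of Theorem A.** Suppose $\Lambda(T)$ satisfies (C1)–(C3). If it is a graph, Proposition 5 and Lemma 4 show that $T$ is bounded.

In general, write the kernel of $T$ as in (2). Add outermost input variables $t\in\mathbb R^m$ with exponent $1$, and outermost output variables $t'\in\mathbb R^m$ with exponent $\infty$. Let $\tilde T$ have kernel
$$G(t')G(t)\,\hat U(\delta_{t-t'}\otimes h).$$
After a linear change of variables, this has the form (2) with the same $m$.

By (7) and a dimension count, $\Lambda(\tilde T)$ is obtained from $\Lambda(T)$ by giving each $v=(z,z')$ the additional frequency $\theta(v)$ in both $t$ and $t'$. Since $\theta$ is injective, $\Lambda(\tilde T)$ is a graph.

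Finite degrees do not change. An input degree $-\infty$ becomes an index below $-d$, at which $\lambda=-\frac12$. An output degree $-\infty$ becomes an index below $-n$, at which $\mu=\frac12$. Hence $a$, $b$ and the signs of the sums of degrees in (C2) and (C3) are all unchanged. By the graph case, $\tilde T$ is bounded.

Test $\tilde T$ on $f\otimes\varphi_\varepsilon$ and $g\otimes\varphi_\varepsilon$, where $\varphi_\varepsilon$ is a smooth, nonnegative, compactly supported approximate identity. The function $\tau\mapsto\langle\hat U(\delta_\tau\otimes h),g\otimes\bar f\rangle$ is continuous. Letting $\varepsilon\to0$ gives
$$|\langle Tf,g\rangle|\le\|\tilde T\|\,\|f\|_{\mathbf p}\|g\|_{\mathbf q'}.\qquad∎$$

## 7. Consequences and examples

**Proof of Corollary C.** With all exponents equal to $2$, condition (C1) says that $\Lambda(T)$ is a graph. So all degrees are finite.

Put $\lambda=1/p-1/2$ and $\mu=1/q-1/2$. For the four types of vector, (C1) reads, in order,
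$$\mu\le\lambda,\qquad-\mu\le-\lambda,\qquad\mu\le-\lambda,\qquad-\mu\le\lambda.$$
In (C2), the sum $b(u)+b(v)$ vanishes unless both output degrees are positive. In that case one of $u,v$ is of the third type, and the condition is $\mu\le0$. Conversely, a vector of the third type imposes $\mu\le0$, by taking $u=v$. Similarly, (C3) says that $\lambda\ge0$ if the fourth type occurs. ∎

For $T=\hat S$, the first type always occurs. The second occurs exactly when $\det B=0$, and the last two occur exactly when $B\ne0$. This is the trichotomy of [8].

### Modulation spaces

Let $\mathcal Vf(z)=\langle f,\rho(z)\gamma\rangle$. For $\mathbf p\in[1,\infty]^{2d}$ put $\|f\|_{M^{\mathbf p}}=\|\mathcal Vf\|_{\mathbf p}$, with the variables in the order $x_1,\dots,x_d,\xi_1,\dots,\xi_d$. Let $\ell(z)$ be the place of the last nonzero coordinate of $z$ in this order.

**Corollary D.** *Let $T$ be a Gaussian operator that is bounded on $L^2$. Then $\|Tf\|_{M^{\mathbf q}}\lesssim\|f\|_{M^{\mathbf p}}$ for all $f\in\mathcal S$ if and only if $p_{\ell(z)}\le q_{\ell(z')}$ for every nonzero $(z,z')\in\Lambda(T)$.*

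*Proof.* We have $\mathcal V^*\mathcal V=I$ and $|\mathcal V\mathcal V^*F|\le|F|*|\mathcal V\gamma|$. So the estimate is equivalent to boundedness of $\mathcal VT\mathcal V^*:L^{\mathbf p}\to L^{\mathbf q}$.

The kernel of this operator is $\langle K,\rho(z',\bar z)\gamma\rangle$. By Gaussian integration it has the form (1), with $E$ the whole space. By (2) and (7), its modulus is constant along $\Lambda(T)$ and decays in all other directions.

By (8), the vectors of $\Lambda(\mathcal VT\mathcal V^*)$ are determined by their position components, and these run through $\Lambda(T)$. Since $\Lambda(T)$ is a graph, the degrees are the positive numbers $\ell(z)$ and $\ell(z')$. Thus (C2) and (C3) are vacuous, and (C1) is the stated condition. ∎

For the classical spaces, $\hat S:M^{p_1,p_2}\to M^{q_1,q_2}$ is therefore bounded exactly when all of the following hold:

* $p_2\le q_2$;
* $p_1\le q_1$, if $\det C=0$;
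* $p_1\le q_2$ and $p_2\le q_1$, if $C\ne0$.

The case $(q_1,q_2)=(p_1,p_2)$ is the criterion of [6].

### Examples

**Hausdorff–Young for every metaplectic operator.** If $2\ge p_1\ge\dots\ge p_d\ge1$, then $\lambda$ is nondecreasing on $I_d$. By Theorem B, every $\hat S$ then maps $L^{\mathbf p}$ boundedly into exactly one mixed-norm space. In particular, for $1\le p\le2$ it maps $L^p$ into a space with $\operatorname{rank}B$ exponents equal to $p'$ and the others equal to $p$. This replaces the negative third case of [8] by a sharp inequality.

**The Wigner operator.** Let
$$\hat SF(x,\xi)=\int_{\mathbb R}F(x+y/2,\,x-y/2)\,e^{-2\pi\mathrm i\xi y}\,dy.$$
Here $\operatorname{rank}B=1$, so the only unmixed bound is $L^2\to L^2$. One finds $w(1)=1$, $w(2)=-2$, $|t_1|=\frac12$ and $|t_2|=2$. Thus $\hat S:L^{\mathbf p}\to L^{\mathbf q}$ is bounded exactly when
$$1\le p_2\le p_1\le p_2'\quad\text{and}\quad\mathbf q=(p_1,p_2').$$
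Its norm is then $2^{1/p_2-1/p_1}\mathbf A_{p_2}$.

**Pairs of vectors are needed in Theorem A.** On $\mathbb R^2$, let $Tf$ be the Fourier transform of $Gf$ in the second variable. Then $\Lambda(T)$ is spanned by $(e_{-1},e_{-1})$ and $(e_{-2},e_2)$. By Theorem A, $T$ is bounded exactly when
$$q_1\le p_1\quad\text{and}\quad q_2\ge\max(2,\,p_1',\,p_2',\,q_1).$$
The requirement $q_2\ge q_1$ comes only from (C2) with linearly independent $u$ and $v$. So, unlike for the metaplectic group, conditions on single vectors do not suffice.
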